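# A short proof of the Chandak–Yun limit theorem for split-sample principal subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chandak and Yun found the almost sure limits of the chordal and Bures–Wasserstein distances between principal subspaces estimated from two parts of a spiked sample. Their proof imports eigenvector estimates that rest on the isotropic local Marchenko–Pastur law. We give a short proof whose only inputs from random matrix theory are the Marchenko–Pastur law and the classical bound on the norm of a pure-noise matrix. All the eigenvector information comes from one application of Ky Fan's maximum principle. Six finite moments suffice.

## 1. The theorem and its background

Fix $d\ge0$ and $\lambda_1\ge\dots\ge\lambda_d>1$, and put $\lambda_j=1$ for $j>d$. Let $p=p(n)$ satisfy $p/n\to\gamma\in(0,\infty)$, and let
$$
\Sigma=I_p+\sum_{j=1}^d(\lambda_j-1)u_ju_j^\top. \tag{1}
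$$
The $u_j$ are deterministic orthonormal vectors and may depend on $n$. The data matrix is $X=Z\Sigma^{1/2}$, where $Z$ is $n\times p$ with i.i.d. real entries drawn from a fixed law with mean $0$ and variance $1$.

Split the rows, independently of their values, into samples $X_1,X_2$ of sizes $n_1,n_2$, where $n_1/n\to\alpha\in(0,1)$. Put $\gamma_1=\gamma/\alpha$ and $\gamma_2=\gamma/(1-\alpha)$.

Fix $D\ge\max(d,1)$. For $a=1,2$, let the columns of $V_a\in\mathbb R^{p\times D}$ be the $D$ leading orthonormal eigenvectors of $X_a^\top X_a/n_a$, in decreasing order of eigenvalue and chosen measurably from $X_a$. Let $C=V_1^\top V_2$, and let $C_k$ consist of its first $k$ columns. The squared chordal and Bures–Wasserstein distances between the leading $D$-dimensional subspace of $X_1$ and the leading $k$-dimensional subspace of $X_2$ are
$$
\widehat L_\Theta(k)=D+k-2\operatorname{tr}(C_k^\top C_k),\qquad
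\widehat L_{\mathcal W}(k)=D+k-2\operatorname{tr}\big[(C_k^\top C_k)^{1/2}\big].
$$
Finally, define
$$
g_c(\lambda)=\begin{cases}\dfrac{1-c/(\lambda-1)^2}{1+c/(\lambda-1)},&\lambda>1+\sqrt c,\\[6pt] 0,&\lambda\le1+\sqrt c,\end{cases}
\qquad h=g_{\gamma_1}g_{\gamma_2}.
$$

**Theorem.** *Suppose $\mathbb E Z_{11}^6<\infty$. Then, whatever the dependence between the data sets for different $n$,*
$$
C^\top C\to\operatorname{diag}\big(h(\lambda_1),\dots,h(\lambda_D)\big)\quad\text{almost surely}. \tag{2}
$$
*Consequently, almost surely and uniformly in $0\le k\le D$,*
$$
\widehat L_\Theta(k)\to D+k-2\sum_{j\le k}h(\lambda_j),\qquad
\widehat L_{\mathcal W}(k)\to D+k-2\sum_{j\le k}\sqrt{h(\lambda_j)}.
$$

The spikes may be repeated, critical or subcritical, and $k$ may fall inside a group of equal spikes.

### Previous work

With all moments assumed finite, this is the main theorem of Chandak and Yun [11, Theorem 4.2]. They reduce it to two statements about a single sample:

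1. the limiting overlaps of the leading sample eigenvectors with each spike eigenspace;
2. the asymptotic orthogonality of these eigenvectors, including those at the edge of the bulk, to every deterministic direction orthogonal to the spikes.

These statements carry the difficulty. They are quoted from Bloemendal, Knowles, Yau and Yin [9, Theorems 2.11, 2.16, 2.17], whose proofs use the isotropic local law [8], eigenvalue rigidity, and separate analyses of outlier and non-outlier eigenvectors. We know of no other proof of the full theorem.

The underlying phase transition is due to Baik, Ben Arous and Péché [4]. One-sample overlaps were computed by Paul [15] for Gaussian data and by Benaych-Georges and Nadakuditi [7] for invariant models. Noiry [14] recovered the outlier overlaps, in probability, from spectral measures. Li, Zeng, Li and Li [12] study split-sample inner products in probability. They allow a more general bulk and any moment above the fourth, but require simple supercritical spikes.

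### What is new

We prove statements 1 and 2 together, from the limits of the eigenvalues and the single inequality (8) below. We stretch $\Sigma$ slightly in a direction $x$. The response of the sum of the top sample eigenvalues measures the overlap of their eigenvectors with $x$.

- Summing the eigenvalues handles repeated spikes.
- The limiting eigenvalue is a $C^1$ function of the spike, so critical and subcritical spikes need no separate argument.
- If $x$ is orthogonal to the spikes, the stretch creates a subcritical spike and moves no limiting eigenvalue. This forces the overlap to vanish.

The proof needs no local law, rigidity estimate, eigenvalue spacing bound or contour integral. It also reduces the moment assumption to six moments. Unlike [9], it gives no rates, which the theorem does not require.

Reading an overlap off the derivative of an eigenvalue is the Hellmann–Feynman principle, and passing to the limit by convexity is Griffiths' lemma in statistical mechanics. This idea is used for the top eigenvector of additive models in [6, §2.3] and for a simple covariance outlier in [16, Appendix D]. Identity (4) below is also known; see [10]. Lemmas 1 and 2 are versions of theorems of Bai, Miao and Pan [1] and of Baik and Silverstein [5]. We prove both in full, by standard methods. The decomposition of $C$ in Section 4 follows [11].

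## 2. Classical tools

Sections 2 and 3 concern one sample. There $Z$ is $N\times p$ with entries as in the theorem, $N=N(n)$, and $p/N\to c\in(0,\infty)$. In particular $N$ is of order $n$. Put
$$
W=Z^\top Z/N,\qquad b=(1+\sqrt c)^2.
$$
We write $K$ for constants independent of $n$, and $\|\cdot\|_q$ for the $L^q$ norm. We use four textbook facts.

**Marchenko–Pastur law** ([13]; [3, Chapter 3]). The empirical eigenvalue distribution of $W$ converges weakly in probability to a probability measure $\mu$ on $[0,b]$. This measure has a positive density on $((1-\sqrt c)^2,b)$, and
$$
\int\frac{d\mu(y)}{z-y}=\frac{z+c-1-\sqrt{(z-1-c)^2-4c}}{2cz}\qquad(z>b).
$$

**Norm bound** (Yin, Bai and Krishnaiah [17]; see [2, (1.9a)] or [3, Theorem 5.9]). Consider an $N\times p$ matrix $\tilde Z$ with i.i.d. entries whose law may depend on $N$. Suppose they have mean $0$, variance $1$ and bounded fourth moments, and are bounded by a deterministic $o(\sqrt N)$. Then $\mathbb P(\|\tilde Z\|^2/N>b+\varepsilon)=O(N^{-2})$ for every $\varepsilon>0$.

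**Burkholder's inequality.** For martingale differences $\xi_i$ and $q\ge2$, we have $\|\sum_i\xi_i\|_q^2\le K_q\sum_i\|\xi_i\|_q^2$.

**Ky Fan's principle.** The sum of the $k$ largest eigenvalues of a symmetric matrix $M$ is the maximum of $\sum_{j\le k}w_j^\top Mw_j$ over orthonormal $w_1,\dots,w_k$.

The usual truncation turns the norm bound into
$$
\limsup_n\|W\|\le b\quad\text{almost surely}. \tag{3}
$$
Indeed, the sixth moment gives $\sum_n n^2\,\mathbb P(|Z_{11}|>\delta\sqrt n)<\infty$ for each $\delta>0$. The same then holds for some sequence $\delta_n\to0$ with $\delta_n\ge n^{-1/4}$. So, almost surely, deleting the entries larger than $\delta_n\sqrt n$ in absolute value leaves $Z$ unchanged for large $n$. The truncated entries have mean $O(n^{-5/4})$ and variance tending to $1$. Centering them changes the matrix norm by $o(1)$, and rescaling changes it by a factor $1+o(1)$. The norm bound and Borel–Cantelli now give (3).

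Define
$$
\psi(\lambda)=\begin{cases}\lambda+\dfrac{c\lambda}{\lambda-1},&\lambda>1+\sqrt c,\\[4pt] b,&\lambda\le1+\sqrt c.\end{cases}
$$
The two pieces agree at $1+\sqrt c$, and the derivative $1-c/(\lambda-1)^2$ of the first vanishes there. Thus $\psi$ is $C^1$, it is strictly increasing above $1+\sqrt c$, and
$$
g_c(\lambda)=\lambda\psi'(\lambda)/\psi(\lambda). \tag{4}
$$
If $\theta=\ell-1>\sqrt c$ and $z=\psi(\ell)=1+c+\theta+c/\theta$, the square root in the Marchenko–Pastur formula equals $\theta-c/\theta$. Hence
$$
\int\frac{y\,d\mu(y)}{\psi(\ell)-y}=\frac1{\ell-1}\qquad(\ell>1+\sqrt c). \tag{5}
$$

## 3. One sample

**Lemma 1 (pure noise).** *For deterministic unit vectors $x=x(n)$ and bounded continuous $f$, we have $x^\top f(W)x\to\int f\,d\mu$ almost surely.*

*Proof.* Write $W=N^{-1}\sum_i r_ir_i^\top$, where the $r_i^\top$ are the rows of $Z$. Fix $s>0$, let $m=\int(y+s)^{-1}d\mu(y)$, and set
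$$
R=(W+s)^{-1},\qquad R_i=(W-r_ir_i^\top/N+s)^{-1},\qquad \beta_i=(1+r_i^\top R_ir_i/N)^{-1}.
$$
Then $0<\beta_i\le1$, $\|R_i\|\le1/s$, and $R_i$ is independent of $r_i$. The Sherman–Morrison formula gives
$$
Rr_i=\beta_iR_ir_i,\qquad x^\top(R_i-R)x=\beta_i(r_i^\top R_ix)^2/N.
$$
By Burkholder's inequality, $\|r_i^\top v\|_6\le K|v|$ for deterministic $v$. Conditioning on $R_i$ therefore gives
$$
\|x^\top(R_i-R)x\|_3\le K/N. \tag{6}
$$

*Fluctuations.* Let $\mathbb E_i$ denote expectation given $r_1,\dots,r_i$. Then
$$
x^\top Rx-\mathbb E\,x^\top Rx=\sum_i(\mathbb E_i-\mathbb E_{i-1})\,x^\top(R-R_i)x.
$$
By (6) and Burkholder's inequality, the third absolute moment of this sum is $O(N^{-3/2})$. This is summable in $n$, so the sum tends to $0$ almost surely.

*Mean.* Given $R_1$, the variable $r_1^\top R_1r_1/N$ has mean $\operatorname{tr}R_1/N$ and variance at most $K\operatorname{tr}(R_1^2)/N^2=O(1/N)$. The Marchenko–Pastur law, together with (6) summed over a basis, gives $\operatorname{tr}R_1/N\to cm$ in probability. Hence $\beta_1\to\beta:=1/(1+cm)$ in probability, and thus in $L^2$.

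The product $(x^\top r_1)(r_1^\top R_1x)$ is bounded in $L^2$ and has conditional mean $x^\top R_1x$. Using $I-sR=WR$ and (6), we obtain
$$
1-s\,\mathbb E\,x^\top Rx
=\mathbb E\big[\beta_1(x^\top r_1)(r_1^\top R_1x)\big]
=\beta\,\mathbb E\,x^\top Rx+o(1),
$$
uniformly in $x$. So $\mathbb E\,x^\top Rx\to1/(s+\beta)$ uniformly in $x$. Averaging over a basis identifies this limit as $\lim\mathbb E\operatorname{tr}R/p=m$.

Let $\nu_n$ be the probability measure defined by $\int f\,d\nu_n=x^\top f(W)x$. We have shown that, almost surely, $\int(y+s)^{-1}d\nu_n\to\int(y+s)^{-1}d\mu$ for all rational $s>0$. By uniqueness of Stieltjes transforms, every vague limit point of $\nu_n$ equals $\mu$. Hence $\nu_n\to\mu$ weakly. ∎

Let $\omega_j(\Sigma)$ be the $j$th largest eigenvalue of $Z\Sigma Z^\top/N$. For $X=Z\Sigma^{1/2}$, this matrix has the same nonzero eigenvalues as $X^\top X/N$.

**Lemma 2 (eigenvalues).** *For every $\Sigma$ of the form (1) and every fixed $j$, we have $\omega_j(\Sigma)\to\psi(\lambda_j)$ almost surely.*

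*Proof.* Let $U_0=(u_1,\dots,u_d)$ and $T=\operatorname{diag}(\lambda_i-1)_{i\le d}$. Then
$$
Z\Sigma Z^\top/N=H+YY^\top,\qquad H=ZZ^\top/N,\qquad Y=ZU_0T^{1/2}/\sqrt N.
$$
By Lemma 1, $W$ eventually has an eigenvalue in each of $j$ prescribed disjoint open intervals just below $b$. The same is true of $H$. Since $YY^\top\succeq0$, it follows that $\liminf\omega_j(\Sigma)\ge b$.

Take a rational $\ell>1+\sqrt c$ different from every $\lambda_i$, and put $z=\psi(\ell)>b$. By (3), $z-H$ is eventually positive definite. With $F=(z-H)^{-1/2}Y$, the matrix $H+YY^\top-z$ is congruent to $FF^\top-I$. By Sylvester's law of inertia, the number of $\omega_i(\Sigma)$ above $z$ equals the number of eigenvalues above $1$ of the $d\times d$ matrix
$$
F^\top F=T^{1/2}\,U_0^\top W(z-W)^{-1}U_0\,T^{1/2}.
$$
By (3), we may apply Lemma 1 to a bounded continuous function equal to $y/(z-y)$ on $[0,(b+z)/2]$. With polarization and (5), this gives $F^\top F\to T/(\ell-1)$. Therefore, almost surely for large $n$,
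$$
\omega_j(\Sigma)>\psi(\ell)\iff\lambda_j>\ell.
$$
Letting $\ell\downarrow\max(\lambda_j,1+\sqrt c)$ gives $\limsup\omega_j(\Sigma)\le\psi(\lambda_j)$. If $\lambda_j>1+\sqrt c$, letting $\ell\uparrow\lambda_j$ gives the matching lower bound. Otherwise $\psi(\lambda_j)=b$, and the lower bound was proved above. ∎

Let $v_1,\dots,v_D$ be leading orthonormal eigenvectors of $X^\top X/N$. A *block* is a maximal set $B\subseteq\{1,\dots,D\}$ on which $\lambda_j$ has a constant value $\lambda_B$. If $D>d$, the last block has $\lambda_B=1$.

**Lemma 3 (eigenvectors).** *Fix $\lambda\ge1$, and let $x=x(n)$ be deterministic unit vectors with $\Sigma x=\lambda x$. For every block $B$, almost surely,*
$$
\sum_{j\in B}\langle x,v_j\rangle^2\to g_c(\lambda)\,\mathbf 1\{\lambda=\lambda_B\}. \tag{7}
$$

*Proof.* Write $\omega_j=\omega_j(\Sigma)$. By Lemma 2, $\omega_1,\dots,\omega_D$ are eventually positive. The vectors $w_j=Xv_j/\sqrt{N\omega_j}$ are then orthonormal, and $X^\top w_j=\sqrt{N\omega_j}\,v_j$.

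Put $\Sigma_t=\Sigma+t\lambda xx^\top$. This replaces one eigenvalue $\lambda$ of $\Sigma$ by $(1+t)\lambda$, and
$$
Z\Sigma_tZ^\top=X(I+txx^\top)X^\top.
$$
Ky Fan's principle, with test vectors $w_1,\dots,w_k$, gives
$$
\boxed{\;t\sum_{j\le k}\omega_j\langle x,v_j\rangle^2\;\le\;\sum_{j\le k}\big(\omega_j(\Sigma_t)-\omega_j(\Sigma)\big).\;} \tag{8}
$$
Let $k$ be the last index of a block. We claim that, almost surely,
$$
\sum_{j\le k}\omega_j\langle x,v_j\rangle^2\to\lambda\psi'(\lambda)\,\mathbf 1\{\lambda\ge\lambda_k\}. \tag{9}
$$

Suppose $\lambda>1$. For small $|t|$, the matrix $\Sigma_t$ has the form (1), and $(1+t)\lambda$ crosses no eigenvalue of $\Sigma$ different from $\lambda$. By Lemma 2, the right side of (8) tends to
$$
\big[\psi((1+t)\lambda)-\psi(\lambda)\big]\,\mathbf 1\{\lambda\ge\lambda_k\}.
$$
Divide by $t$, and let $t\to0$ through the rationals. Positive $t$ bounds the limit superior in (9), and negative $t$ bounds the limit inferior. The two bounds agree because $\psi$ is differentiable.

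Suppose $\lambda=1$. For small $t>0$, the matrix $\Sigma_t$ has one extra spike $1+t$, and $\psi(1+t)=\psi(1)$. By Lemma 2, the right side of (8) tends to $0$. The left side is nonnegative, so (9) holds, with $\psi'(1)=0$.

Subtracting (9) for consecutive blocks gives
$$
\sum_{j\in B}\omega_j\langle x,v_j\rangle^2\to\lambda\psi'(\lambda)\,\mathbf 1\{\lambda=\lambda_B\}.
$$
Since $\omega_j\to\psi(\lambda_B)>0$ for $j\in B$, identity (4) yields (7). ∎

## 4. Proof of the theorem

We may assume that the data sets for different $n$ are independent. Indeed, if (2) holds in that case, the second Borel–Cantelli lemma shows that the probabilities of an error larger than $\varepsilon$ in (2) are summable. These probabilities depend only on the law at each $n$. The first Borel–Cantelli lemma then gives (2) under any dependence.

Extend $u_1,\dots,u_d$ to a deterministic matrix $U=(u_1,\dots,u_D)$ with orthonormal columns, so that $\Sigma u_j=\lambda_ju_j$ for all $j\le D$. Put $A_a=U^\top V_a$. These are $D\times D$ matrices of norm at most $1$, and
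$$
C=A_1^\top A_2+V_1^\top(I-UU^\top)V_2.
$$

Condition on the whole sequence of second samples, which is independent of the sequence of first samples. Each column $y$ of $(I-UU^\top)V_2$ is then deterministic, with $|y|\le1$ and $\Sigma y=y$. Lemma 3 with $\lambda=1$ gives $V_1^\top y\to0$. By Fubini's theorem, $C=A_1^\top A_2+o(1)$ almost surely.

Lemma 3 with $x=u_i$ shows that $(A_a)_{ij}\to0$ when $i$ and $j$ lie in different blocks. Let $A_{a,B}$ be the $B\times B$ submatrix of $A_a$. For a fixed unit vector $e\in\mathbb R^B$, Lemma 3 with $x=\sum_{i\in B}e_iu_i$ gives $|A_{a,B}^\top e|^2\to g_{\gamma_a}(\lambda_B)$. By polarization,
$$
A_{a,B}A_{a,B}^\top\to g_{\gamma_a}(\lambda_B)\,I.
$$
Since $A_{a,B}$ is square, $A_{a,B}^\top A_{a,B}$ has the same eigenvalues and hence the same limit. Therefore, almost surely,
$$
C^\top C=\bigoplus_B A_{2,B}^\top\big(A_{1,B}A_{1,B}^\top\big)A_{2,B}+o(1)\;\longrightarrow\;\bigoplus_B g_{\gamma_1}(\lambda_B)\,g_{\gamma_2}(\lambda_B)\,I.
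$$
This is (2).

The matrix $C_k^\top C_k$ is the upper left $k\times k$ corner of $C^\top C$. Both distance limits follow by continuity of the trace and the matrix square root. They are uniform in $k$ because $k$ takes finitely many values. ∎

## 5. Consequences

The phase transition, the optimal split and the consistency of dimension selection in [11] follow directly, now under six moments.

**Phase transition.** By definition, $h(\lambda)>0$ exactly when $\lambda>1+\sqrt{\gamma/\min(\alpha,1-\alpha)}$.

**Optimal split.** When $h(\lambda)>0$, we have $h(\lambda)=\phi(\alpha)\phi(1-\alpha)$, where both factors are positive and
$$
\phi(t)=\frac{t-\gamma/(\lambda-1)^2}{t+\gamma/(\lambda-1)}
$$
is strictly concave for $t>0$. The arithmetic–geometric mean inequality and concavity give $h(\lambda)\le\phi(1/2)^2=g_{2\gamma}(\lambda)^2$. The bound $h\le g_{2\gamma}^2$ is trivial where $h$ vanishes. For $\lambda>1+\sqrt{2\gamma}$, equality holds only at $\alpha=1/2$.

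**Dimension selection.** Let $\eta_n\to\eta$ almost surely, for a constant $\eta\in(-1,1)$. The limit of $\widehat L_\Theta(k)-\eta_nk$ has nondecreasing increments $1-\eta-2h(\lambda_k)$. If none vanishes, its unique minimizer is $\#\{j:h(\lambda_j)>(1-\eta)/2\}$. Since $\{0,\dots,D\}$ is finite, the empirical minimizer eventually equals this number almost surely. The same holds for $\widehat L_{\mathcal W}$ with $\sqrt h$ in place of $h$.

## References

1. Z. D. Bai, B. Q. Miao, G. M. Pan. On asymptotics of eigenvectors of large sample covariance matrix. *Ann. Probab.* 35 (2007).
2. Z. D. Bai, J. W. Silverstein. CLT for linear spectral statistics of large-dimensional sample covariance matrices. *Ann. Probab.* 32 (2004).
3. Z. D. Bai, J. W. Silverstein. *Spectral Analysis of Large Dimensional Random Matrices*, 2nd ed. Springer, 2010.
4. J. Baik, G. Ben Arous, S. Péché. Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. *Ann. Probab.* 33 (2005).
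5. J. Baik, J. W. Silverstein. Eigenvalues of large sample covariance matrices of spiked population models. *J. Multivariate Anal.* 97 (2006).
6. A. S. Bandeira, G. Cipolloni, D. Schröder, R. van Handel. Matrix concentration inequalities and free probability II. Two-sided bounds and applications. arXiv:2406.11453.
7. F. Benaych-Georges, R. R. Nadakuditi. The eigenvalues and eigenvectors of finite, low rank perturbations of large random matrices. *Adv. Math.* 227 (2011).
8. A. Bloemendal, L. Erdős, A. Knowles, H.-T. Yau, J. Yin. Isotropic local laws for sample covariance and generalized Wigner matrices. *Electron. J. Probab.* 19 (2014).
9. A. Bloemendal, A. Knowles, H.-T. Yau, J. Yin. On the principal components of sample covariance matrices. *Probab. Theory Related Fields* 164 (2016), 459–552.
10. J. Bun, J.-P. Bouchaud, M. Potters. Cleaning large correlation matrices: tools from random matrix theory. *Phys. Rep.* 666 (2017).
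11. R. Chandak, H. Yun. Cross-subspace alignment and dimension selection: asymptotic geometry and phase transitions. arXiv:2611.35181.
12. W. Li, X. Zeng, W. Li, Z. Li. Features extraction across multi-source heterogeneous data. arXiv:2611.03001.
13. V. A. Marchenko, L. A. Pastur. Distribution of eigenvalues for some sets of random matrices. *Math. USSR-Sb.* 1 (1967).
14. N. Noiry. Spectral measures of spiked random matrices. arXiv:1903.11731.
15. D. Paul. Asymptotics of sample eigenstructure for a large dimensional spiked covariance model. *Statist. Sinica* 17 (2007).
16. M. E. A. Seddik. How does attention help? Insights from random matrices on signal recovery from sequence models. arXiv:2605.06826.
17. Y. Q. Yin, Z. D. Bai, P. R. Krishnaiah. On the limit of the largest eigenvalue of the large dimensional sample covariance matrix. *Probab. Theory Related Fields* 78 (1988).
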